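\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Pseudo-effectivity in families with Fujiki fibers]{On Pseudo-Effectivity and Uniruledness in Families with Fibers in Fujiki's Class $\cC$}
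\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that uniruledness and the pseudo-effectivity of the canonical divisor are constant in every flat proper family, over a connected base, whose fibers have canonical singularities and lie in Fujiki's class $\cC$. Nothing is assumed about the total space, and no fiber needs to be projective or K\"ahler. This removes both the projectivity and the K\"ahler hypothesis from a theorem of Hacon--Li--Rao. The main step is a specialization theorem for uniruledness, which requires only rational singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coarsest division in bimeromorphic classification separates the varieties covered by rational curves from those with pseudo-effective canonical divisor. That these two cases are complementary is due to Boucksom--Demailly--P\u aun--Peternell \cite{BDPP} for projective manifolds and to Ou for K\"ahler manifolds.

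\begin{theorem}[{\cite[Theorem 1.1]{Ou}}]\label{Ou}
A compact K\"ahler manifold has pseudo-effective canonical bundle exactly when it is not uniruled.
\end{theorem}

This paper asks whether a family can cross this division. Tsuji \cite{Ts} proved the stability of pseudo-effectivity in smooth projective families. Fujiki \cite{Fj81} and Levine \cite{Lv} proved that of uniruledness, which together with Theorem \ref{Ou} settles smooth K\"ahler families (cf.\ \cite[Corollary 5.5]{CP}). Fujiki's result \cite[Proposition 2.3]{Fj81} covers all smooth \emph{locally Fujiki} morphisms, that is, those which are meromorphically dominated, locally on the base, by a proper K\"ahler morphism; see also \cite[Section 2.2]{RW}. For smooth families with K\"ahler total space or K\"ahler fibers, even the plurigenera are now known to be invariant \cite{LPWZ,LW,HL}.

For fibers with canonical singularities, Koll\'ar's work \cite{Kl21} shows that uniruledness spreads from a projective fiber to its neighbors. Hacon--Li--Rao \cite[Theorem 1.2, Corollary 1.3]{HLR} proved the global stability of both properties over a curve, provided that the total space is K\"ahler and one fiber is projective. They conjectured that projectivity is superfluous, and they asked at the end of \cite[Section 5]{HLR} how much survives without the K\"ahler hypothesis. K\"ahler families with canonical singularities have since been treated by Hacon--Xie \cite[Corollary 7.8]{HX}. We keep only a bimeromorphic condition on each individual fiber.

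\begin{theorem}[Theorem \ref{main}]\label{A}
Let $f:X\to S$ be a flat proper morphism to a connected complex space. Assume that every fiber is a variety in Fujiki's class $\cC$ with canonical singularities. Then exactly one of the following holds:
\begin{enumerate}
\item every $K_{X_s}$ is pseudo-effective, and no $X_s$ is uniruled;
\item every $X_s$ is uniruled, and no $K_{X_s}$ is pseudo-effective.
\end{enumerate}
\end{theorem}

The harder half of Theorem \ref{A} holds for a larger class of singularities.

\begin{theorem}[Theorem \ref{special}]\label{B}
Let $f:X\to S$ be a flat proper morphism to a smooth connected curve. Assume that every fiber is a normal variety in Fujiki's class $\cC$ with rational singularities. If uncountably many fibers are uniruled, then all fibers are uniruled.
\end{theorem}

A morphism with fibers in $\cC$ need not be locally Fujiki; the twistor family of a K3 surface is an example. Rational surfaces with quotient singularities can have smoothings of general type \cite{LP}. So ``canonical'' cannot be replaced by ``klt'' in Theorem \ref{A}, and one uniruled fiber is not enough in Theorem \ref{B}. Outside $\cC$ the alternative in Theorem \ref{A} already fails for a single Hopf surface. We do not obtain the invariance of volumes or plurigenera in this generality; see Conjecture \ref{conj}.

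We now describe the proof of Theorem \ref{B}. There is no K\"ahler class on the central fiber $X_0$ with which to run a minimal model program, and there is no a priori bound for the area of rational curves in the nearby fibers. We first transport a big class towards $X_0$ without loss of volume, building on Demailly--P\u aun \cite{DP}. The Monge--Amp\`ere and Cauchy--Schwarz argument of Chiose \cite{Ch} and Popovici \cite{Po}, applied after passing to the limit on $X_0$, then gives currents which are uniformly positive in an averaged sense. This does not control individual curves, but it does control the linear systems on the fibers of the rational quotient. We view these as systems of linear differential equations, and we prove that they converge by a rescaling argument in the spirit of Zalcman \cite{Za}. The limit maps each limit leaf generically finitely to a projective space, where the rational curves have bounded degree. The last step is an analytic form of Matsusaka's specialization argument (cf.\ \cite[IV.1]{Kl96}).

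Complex spaces are assumed second countable, and varieties are reduced and irreducible. A \emph{family} is a flat proper morphism whose fibers are normal varieties of dimension $n\ge1$. A \emph{very general} point of a curve is a point outside a countable set. We normalize $dd^c\log|h|^2=[h=0]$.

\textbf{Organization of the paper.} Section \ref{s2} collects the results that we quote. Section \ref{s3} constructs a sequence of fibers, tending to $X_0$, with uniform numerical data. Section \ref{s4} studies limits of currents and sheaves along such a sequence, and Section \ref{s5} studies limits of linear systems. The main theorems are proved in Section \ref{s6}.

\section{Preliminaries: Fujiki's class and positivity of classes}\label{s2}

A compact variety is in \emph{Fujiki's class} $\cC$ if it is bimeromorphic to a compact K\"ahler manifold. Its subvarieties are then in $\cC$, and the irreducible components of its cycle space are compact \cite{Fj78}. A \emph{tower} over a manifold is a finite composition of blow-ups with smooth connected centers. A manifold in $\cC$ satisfies the $\partial\bar\partial$-lemma and has a tower which is K\"ahler.

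\subsection{Uniruled varieties}
A variety in $\cC$ is uniruled as soon as a rational curve passes through each point of a nonempty open set, because its cycle space has countably many components, all compact.

\begin{lemma}\label{dich}
If $V\in\cC$ has canonical singularities, then $K_V$ is pseudo-effective if and only if $V$ is not uniruled.
\end{lemma}

\begin{proof}
On a K\"ahler resolution $\nu:V'\to V$ we have $K_{V'}=\nu^*K_V+E$ with $E\ge0$ exceptional. Plurisubharmonic (psh) functions on a normal space extend across analytic sets of codimension two \cite{GR}. Hence $K_V$ is pseudo-effective if and only if $K_{V'}$ is. Apply Theorem \ref{Ou}.
\end{proof}

A manifold $V\in\cC$ has a \emph{rational quotient}, or \emph{MRC fibration} \cite{Ca92,Ca04}. This is an almost holomorphic map whose general fibers $F$ are rationally connected manifolds, and such that every rational curve meeting a very general fiber lies in that fiber. The number $r(V)=\dim F$ is positive exactly when $V$ is uniruled. The manifold $F$ is Moishezon and simply connected, and $h^{p,0}(F)=0$ for $p>0$.

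Let $\cF_V\subset T_V$ be the saturated subsheaf tangent to the MRC fibers. For a line bundle $L$, let $\cG^k(L)$ be the following saturated subsheaf of the jet bundle $J^k(L)$. Its fiber at a general point $x$ consists of the jets whose restriction to the MRC fiber $F\ni x$ is the jet of an element of $H^0(F,L)$. Its coherence is checked in the proof of Proposition \ref{data}.

\subsection{Volumes}
For a real $(1,1)$-class $\alpha$ on an $n$-dimensional manifold in $\cC$, put $\vol(\alpha)=\sup\int T_\ac^n$. Here $T$ runs over the closed positive currents in $\alpha$, and $T_\ac$ is the absolutely continuous part. We use the following results of Boucksom \cite{Bo}.

The volume is finite, continuous, and invariant under pullback by modifications. It is positive exactly on big classes, and it agrees with the usual volume for line bundles. If $0<c<\vol(\alpha)$, there is a tower $\mu$ with
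\begin{equation}\label{fujita}
\mu^*\alpha=\kappa+[E],\qquad \kappa\text{ K\"ahler},\quad \kappa^n>c,\quad E\text{ an effective $\R$-divisor}.
\end{equation}
The volume is upper semicontinuous in smooth families with K\"ahler fibers.

\subsection{Currents and cycles}
We use the following standard facts.
\begin{enumerate}
\item[(C1)] A sequence of effective cycles of fixed dimension and locally bounded volume has a subsequence which converges to a cycle, both as currents and in support. A pure-dimensional analytic subset of the complement of an analytic set has analytic closure if its volume is finite \cite{Bi}.
\item[(C2)] Given a sequence of closed positive $(1,1)$-currents on a manifold, the largest open set on which their masses are locally bounded is locally pseudoconvex. This follows from Oka's inequality \cite[Section 2]{FS}.
\item[(C3)] A closed positive $(1,1)$-current on a manifold extends across an analytic set of codimension two \cite{Ha}. It extends by zero across any analytic set near which it has finite mass \cite[III.2]{De}.
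\item[(C4)] Closed positive $(1,1)$-currents of bounded mass on a polydisc have psh potentials which are bounded in $L^1$ on a smaller polydisc. For psh functions, convergence in $L^1_{\rm loc}$ implies convergence in $W^{1,1}_{\rm loc}$ \cite[Sections 3.2, 4.1]{Ho}.
\end{enumerate}

\section{K\"ahler models and big classes in families}\label{s3}

\subsection{K\"ahler models}
Let $g:\cY\to C$ be a smooth family with fibers in $\cC$ over a smooth connected curve.

\begin{lemma}\label{towers}
There are countably many varieties $B$ over $C$, with fiberwise projective proper morphisms $\cV_B\to\cY\times_CB$, having the following property. Every tower over a fiber of $g$ is the fiber of some $\cV_B$ at a point $b\in B$, and over a neighborhood of $b$ the space $\cV_B$ is obtained by blowing up centers which are smooth over $B$.

If $C$ is a disc and all fibers of $g$ are K\"ahler, then every $B$, and every irreducible component of the relative cycle space of $g$, is proper over $C$.
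\end{lemma}

\begin{proof}
Start with $B=C$ and $\cV_B=\cY$. Given $(B,\cV_B)$, let $B'$ run over the countably many irreducible components of the relative cycle space of $\cV_B\to B$ \cite[Chapter IV]{BM}. Define $\cV_{B'}$ by blowing up the support of the universal cycle in $\cV_B\times_BB'$. Near a cycle which is a submanifold, of multiplicity one, of a smooth fiber, this support is locally a graph and hence is smooth over $B'$. The first assertion follows by induction on the length of the tower.

For the second assertion, choose K\"ahler forms $\omega_t$ on the fibers of $g$, depending smoothly on $t$. Over a compact subset of $B$, add to $\omega_t$ small multiples of curvature forms of the tautological bundles of the blow-ups. This gives closed forms on the fibers of $\cV_B\to B$ which dominate a Hermitian metric. The class $[\omega_t]$ is a combination, with continuous coefficients, of fixed classes in $H^2(\cY,\R)$. So the cycles in $B'$ over our compact set have bounded volume. By (C1), $B'\to B$ is proper.
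\end{proof}

A disc $D\subset C$ is a \emph{K\"ahler disc} if finitely many blow-ups with centers smooth over $D$ turn $\cY_D$ into a family $\cY'\to D$ with K\"ahler fibers. Let $C^\circ$ be the union of the K\"ahler discs. We fix a countable cover of $C^\circ$ by such discs.

\begin{lemma}\label{discs}
The closed set $C\setminus C^\circ$ is countable. In particular, $C^\circ$ is connected.
\end{lemma}

\begin{proof}
Exclude the countably many points which are images of constant maps $B\to C$ in Lemma \ref{towers}. For any other $t$, realize a K\"ahler tower over $\cY_t$ at a point $b\in B$. Choose a holomorphic arc through $b$ which is not constant over $C$. By Kodaira--Spencer stability, the fibers of $\cV_B$ along the arc are K\"ahler near $b$. The punctured arc is \'etale over a punctured neighborhood of $t$, which therefore lies in $C^\circ$. Thus all but countably many points of $C\setminus C^\circ$ are isolated in it.
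\end{proof}

\subsection{Parallel transport of big classes}
Real $(1,1)$-classes along a path in $C$ are \emph{parallel} if their Gauss--Manin derivative lies in $H^{2,0}\oplus H^{0,2}$. This defines a linear connection on the bundle $H^{1,1}(\cY_t,\R)$, and it preserves top self-intersections. By \cite[Theorem 0.9]{DP}, in a smooth family with K\"ahler fibers over a connected manifold, parallel transport preserves the K\"ahler cones outside a countable union of proper analytic subsets.

\begin{proposition}\label{transport}
Let $(\alpha_s)_{0\le s\le1}$ be parallel along a smoothly embedded path $\gamma$ in $C^\circ$ which starts at a very general point. Then $\vol(\alpha_1)\ge\vol(\alpha_0)$.
\end{proposition}

\begin{proof}
Subdivide $\gamma$ at very general points and pull back to $\cY'$. We may then assume that $C$ is a disc and that all fibers are K\"ahler. We may also assume that $\gamma(0)$ is not the image of a constant map from any of the spaces in Lemma \ref{towers}.

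Let $0<c<\vol(\alpha_0)$ and write $\mu^*\alpha_0=\kappa+[E]$ as in \eqref{fujita}. Each component of $\mu_*E$ lies in a component of the cycle space which surjects onto $C$. So its class is parallel and is effective on every fiber. It therefore suffices to show that the transport of $\mu_*\kappa$ has volume at least $c$.

Realize $\mu$ at a point $b\in B$, and replace $B$ by a resolution. The map $B\to C$ is proper and surjective. Let $B^\circ\ni b$ be the Zariski open set over which $\cV_B$ is smooth. The fibers over $B^\circ$ are K\"ahler modifications of fibers of $g$. Let $B\to C'\to C$ be the Stein factorization. Outside a discrete set $Q\subset C$, the map $C'\to C$ is \'etale and $B^\circ\to C'$ is a surjective submersion with connected fibers. Hence paths in $C\setminus Q$ lift to $B^\circ$, up to reparametrization and with any initial point.

Now follow a short path from $b$ to a very general point of $B^\circ$, then a lift of a path in $C\setminus Q$ which is $C^1$-close to $\gamma$, and then a short path to a very general point. The transport $\kappa_1$ of $\kappa$ is K\"ahler, by openness on the first piece and by \cite{DP} on the rest. Thus $\vol(\mu_*\kappa_1)\ge\kappa_1^n=\kappa^n>c$. Pushforward is flat and respects the Hodge decomposition, so it commutes with transport. As the approximation of $\gamma$ improves, $\mu_*\kappa_1$ converges to the transport of $\mu_*\kappa$ along $\gamma$. Upper semicontinuity of the volume finishes the proof.
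\end{proof}

\subsection{The limit Hodge structure}
Let $\cY\to\Delta$ be proper and smooth over the punctured disc $\Delta^*$, with $\cY$ smooth. Assume that $\cY_0$ is a reduced simple normal crossing divisor with K\"ahler components. We use Steenbrink's theorem in the following form, for which $\cY$ need not be K\"ahler (\cite{St}, \cite[Chapter 11]{PS}, \cite{FN}).

The monodromy is unipotent, and the Hodge bundles extend to subbundles of the canonical extension. At $0$ they define a mixed Hodge structure $H^2_{\lim}$, on which the logarithm of the monodromy has type $(-1,-1)$. The specialization $H^2(\cY_0)\to H^2_{\lim}$ is a morphism of mixed Hodge structures, and it identifies $\mathrm{Gr}_F^0$ of both sides with $H^2(\cY_0,\cO)$.

\begin{proposition}\label{pure}
Let $f:X\to\Delta$ be a family whose fibers are in $\cC$ and have rational singularities. After shrinking $\Delta$ and making a finite base change, there is a resolution $\mu:\cY\to X$ such that:
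\begin{enumerate}
\item $\cY$ is smooth over $\Delta^*$, and for $t\neq0$ the map $\cY_t\to X_t$ is a resolution which is an isomorphism over the smooth locus;
\item the strict transform $Y$ of $X_0$ is a K\"ahler manifold;
\item the local system $H^2(\cY_t,\R)$ on $\Delta^*$ is trivial, and its Hodge decomposition extends smoothly over $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every subvariety $W\subset X_0$ has a nonzero ideal $I_W$ whose blow-up is K\"ahler. Start with $W=X_0$ and continue with the components of the zero sets of the chosen ideals. This gives finitely many pairs $(W,I_W)$. Take a projective log resolution of $(X,X_0)$ satisfying (1) on which the preimages in $\cO_X$ of all the $I_W$ become invertible.

For a component $E$ of its central fiber, choose a minimal $W$ containing the image of $E$. Then $E\to W$ lifts to a projective morphism to the blow-up of $I_W$, so $E$ is K\"ahler. Semistable reduction \cite{KKMS} preserves this property. We obtain (1), (2) and the hypotheses of Steenbrink's theorem.

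By \cite{El}, $X$ has rational singularities. So $R\mu_*\cO_\cY=\cO_X$, and therefore $R\mu_*\cO_{\cY_0}=\cO_{X_0}$. It follows that
\[H^2(\cY_0,\cO)=H^2(X_0,\cO)=H^2(Y,\cO).\]
Thus both morphisms $H^2_{\lim}\leftarrow H^2(\cY_0)\to H^2(Y)$ are isomorphisms on $\mathrm{Gr}_F^0$. The Hodge numbers of $H^2_{\lim}$ therefore satisfy $h^{0,q}=0$ for $q\ne2$. Hodge symmetry on $\cY_t$ gives
\[\dim\mathrm{Gr}^2_F=\dim\mathrm{Gr}^0_F=h^{0,2}=h^{2,0},\]
so $h^{2,q}=0$ for $q\ne0$. Then $h^{1,q}=h^{q,1}=0$ for $q\neq1$. Hence $H^2_{\lim}$ is pure of weight two, and the logarithm of the monodromy vanishes. This proves (3).
\end{proof}

\subsection{Rational quotients in families}

\begin{lemma}\label{mrc}
Let $g:\cY\to C$ be a smooth family with fibers in $\cC$ over a smooth connected curve, with uncountably many uniruled fibers. Then $r(\cY_t)$ equals a constant $r\ge1$ for very general $t$. Over each K\"ahler disc $D$ there are a modification $p:\cU\to\cY_D$ and a proper $D$-morphism $q:\cU\to\cZ$ which induce the MRC fibration of $\cY_t$ for very general $t\in D$.
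\end{lemma}

\begin{proof}
Choose $t\in D$ with $r(\cY_t)$ maximal, and a general MRC fiber $F\subset\cY'_t$. Since $H^1(F,\cO)=0$, the normal bundle of $F$ in $\cY'$ is trivial, and the deformations of $F$ fill a neighborhood of it. Let $\cZ$ be the component of the cycle space through $F$, and let $\cU$ be a resolution of the universal cycle. By Lemma \ref{towers}, $\cU\to\cY'$ is proper and surjective.

The smooth members of $\cZ$ are K\"ahler with $h^{2,0}=0$, so they form a locally projective family. They are therefore all rationally connected \cite[IV.3.11]{Kl96}. By maximality, such a member through a very general point of a fiber is the MRC fiber through that point. So $p$ has degree one, and $r(\cY_t)$ attains its maximum on $D$ at very general $t$. These maxima agree on overlapping discs, hence on all discs by Lemma \ref{discs}. They are positive because some fiber over $C^\circ$ is uniruled.
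\end{proof}

In the situation of Proposition \ref{pure}, we identify all the spaces $H^2(\cY_t,\R)$, $t\neq0$, with one vector space $H$.

\begin{proposition}\label{data}
In the situation of Proposition \ref{pure}, suppose that uncountably many fibers are uniruled. Then there are points $t_i\to0$ in $\Delta^*$, line bundles $L_i$ on $Y_i:=\cY_{t_i}$ with a fixed Chern class $\ell\in H$, and classes $\alpha_i\in H^{1,1}(Y_i,\R)$ with the following properties. The positive numbers $b,c,v,r$ and the integers $d,N_m$ do not depend on $i$.
\begin{enumerate}
\item The $\alpha_i$ are bounded in $H$, $\vol(\alpha_i)>2c$, and $\ell+b\alpha_i$ is big.
\item A very general MRC fiber $F\subset Y_i$ has dimension $r$, and
\[\alpha_i|_F=\ell|_F,\qquad h^0(F,L_i^m)=N_m\ \ (m\ge1),\qquad \vol(L_i|_F)=v.\]
\item A general point of $Y_i$ lies on a rational curve of $L_i$-degree $d$.
\item The ranks and the real first Chern classes of $\cF_{Y_i}$ and of each $\cG^k(L_i^m)$ do not depend on $i$.
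\end{enumerate}
\end{proposition}

\begin{proof}
Take $C=\Delta^*$. By Lemma \ref{discs}, we can choose a very general $t_0$ such that the segment $(0,t_0]$ lies in $C^\circ$. As $t_0$ is very general, every rational $(1,1)$-class at $t_0$ has type $(1,1)$ for all $t$.

We construct $\ell$ by a device familiar from projectivity criteria, cf.\ \cite{CH}. Let $\pi:Y'\to Z$ be a holomorphic model of the MRC fibration, where $Y'$ is a modification of $\cY_{t_0}$ and $Y',Z$ are K\"ahler manifolds. Since $H^{2,0}(Y')=\pi^*H^{2,0}(Z)$, there is a rational class $\eta=\kappa+\pi^*\sigma$ with $\kappa$ K\"ahler and $\sigma$ real of type $(2,0)+(0,2)$. Let $e$ be $r+1$ times the integral of $\eta^r$ over a fiber. Then $e$ is a positive rational number, and $\pi_*(\eta^{r+1})=\pi_*(\kappa^{r+1})+e\sigma$. So
\[\eta-e^{-1}\pi^*\pi_*(\eta^{r+1})=\kappa-e^{-1}\pi^*\pi_*(\kappa^{r+1})\]
is a rational $(1,1)$-class. Let $\ell$ be its pushforward to $\cY_{t_0}$, and let $\alpha$ be the pushforward of $\kappa$. Then $\alpha$ is big. As the MRC fibration is almost holomorphic, $\alpha$ and $\ell$ restrict to the same big class on a general $F$. Rescale both so that $\ell$ is integral, and choose $b>0$ with $\ell+b\alpha$ big.

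Let $\alpha_t$ be the transport of $\alpha$ along $(0,t_0]$. It is bounded by Proposition \ref{pure}(3). Proposition \ref{transport}, applied to $\alpha_t$ and to $\ell+b\alpha_t$, gives (1). By Lemma \ref{mrc}, the kernel of $H\to H^2(F,\R)$ is the same for all very general $t$. It contains the real classes of type $(2,0)+(0,2)$ for these $t$, and hence for all $t$. Thus $\alpha_t|_F=\ell|_F$.

It remains to show that the other data are constant for very general $t$; we then choose the $t_i$ among such points of the segment. Over a K\"ahler disc $D$ the sheaf $R^2g_*\cO$ is locally free, so the exponential sequence gives a line bundle $L$ on $\cY_D$ with class $\ell$. On a fiber, two such bundles differ by a flat bundle. As $F$ is simply connected, this twist changes none of the data. Since $C^\circ$ is connected, it suffices to argue on each $D$.

The number $N_m$ is the generic rank of $q_*p^*L^m$, and these numbers determine $v$. Next, the deformations of a free rational curve in a fiber of $\cY'$ cover an open subset of $\cY'$. The cycles with rational components form a closed analytic subset of the cycle space. By properness, our curve therefore belongs to a family which covers $\cY'$ and whose general member is an irreducible rational curve. So (3) spreads from one fiber to the very general fiber.

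For (4), consider the maps
\[p^*J^k_{\cY/D}(L^m)\longrightarrow J^k_{\cU/\cZ}(p^*L^m)\longleftarrow q^*q_*p^*L^m .\]
Take the preimage under the first map of the image of the second, push it forward by $p$, and saturate. The resulting coherent subsheaf of $J^k_{\cY/D}(L^m)$ is a subbundle outside codimension two. For very general $t$, its restriction to $\cY_t$ agrees with $\cG^k(L^m|_{\cY_t})$ outside codimension two. So the rank and the Chern class of the latter are constant. The same argument applies to the relative tangent sheaf of $q$.
\end{proof}

\section{Limits of currents and sheaves near the central fiber}\label{s4}

We keep the situation of Proposition \ref{pure}. Let $t_i\to0$ be any sequence in $\Delta^*$, and put $Y_i=\cY_{t_i}$. Let $M$ be the smooth locus of $X_0$. Let $M^\circ\subset M$ be the locus over which $\nu:Y\to X_0$ is an isomorphism; its complement in $X_0$ has codimension at least two.

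Since $f$ is a submersion along $M$, small charts of $M$ are also charts of $Y_i$ for large $i$, and the coordinate changes converge. Boundedness and convergence of objects on $Y_i$ always refer to these charts, over compact subsets of $M$. Fix a K\"ahler form $\omega$ on $Y$. We extend $\omega|_{M^\circ}$ to a Hermitian form near $M^\circ$ in $X$, again denoted by $\omega$. Functions are integrated against $\omega^n$.

\subsection{Mass bounds}
A sequence of closed real $(1,1)$-currents is \emph{almost positive} if, over each compact subset of $M$, it is bounded below by a fixed negative multiple of a Hermitian form.

\begin{lemma}\label{hartogs}
There is a compact set $\mathsf K\subset M$ with the following property. If an almost positive sequence, on the $Y_i$ or on $M$, has locally bounded mass over the interior of $\mathsf K$, then it has locally bounded mass over $M$.
\end{lemma}

\begin{proof}
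Embed a neighborhood of a singular point of $X_0$ in an affine space, with coordinates $x$ centered at that point. Choose a linear map $y$ to $\C^{n-2}$ such that $0$ is isolated in $\Sing X_0\cap\{y=0\}$. For suitable small $a,\eta>0$, the set $P=\{|x|<a,\ |y|<\eta\}\subset X_0$ has its side $\{|x|=a,\ |y|\le\eta\}$ in $M$. Cover $\Sing X_0$ by finitely many such $P$. Choose $\mathsf K$ so that its interior contains their sides and $X_0\setminus\bigcup P$.

Let $U\subset M$ be the open set where the masses are locally bounded. It is locally pseudoconvex by (C2). Suppose that some point of $M$ is not in $U$. This point lies in some $P$. Choose a holomorphic function $h$ near $\overline P$ which vanishes on $\Sing X_0$ but not at this point. The function
\[\varrho=|x|^2+\log|h|^2+\log(\eta^2-|y|^2)\]
then attains its maximum on $P\cap(M\setminus U)$ at some point $x_0$.

On a germ of a smooth surface through $x_0$ tangent to $\ker dy$, the function $\varrho$ is strictly psh. In coordinates $\zeta$ on this surface we have $\varrho\ge\varrho(x_0)+\operatorname{Re}Q+\eps|\zeta|^2$, where $Q$ is a nonconstant polynomial with $Q(0)=0$. In a small ball, the curves $\{Q=s\}$ with $s>0$ lie in $U$, and their boundaries stay in a compact subset of $U$. They approach $x_0\notin U$ as $s\to0$. This contradicts the continuity principle.
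\end{proof}

\begin{lemma}\label{extend}
Let $\Theta$ be a closed positive $(1,1)$-current on $M$.
\begin{enumerate}
\item $\Theta|_{M^\circ}$ extends by zero to a closed positive current $\widetilde\Theta$ on $Y$. Its mass is at most a fixed multiple of the mass of $\Theta$ on $\mathsf K$.
\item Let $L$ be a line bundle on $Y$. If $\Theta|_{M^\circ}$ has de Rham class $c_1(L)|_{M^\circ}$, then it is the curvature of a singular metric on $L|_{M^\circ}$.
\item If $\Theta$ is exact, then $\Theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the currents of mass at most one on $\mathsf K$. By Lemma \ref{hartogs} they are locally uniformly bounded on $M$. Let $\pi$ be a finite map from a neighborhood of a point of $X_0$ onto a ball. The currents $\pi_*\Theta$ are defined and locally uniformly bounded outside $\pi(\Sing X_0)$, which has codimension at least two. By (C3) they extend to the ball, and by (C2) they are locally uniformly bounded there.

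By (C4), they have potentials $u$ in a compact family of psh functions on a smaller ball. The functions $u\circ\pi\circ\nu$ are then relatively compact in $L^1_{\rm loc}$. Since $\Theta\le dd^c(u\circ\pi\circ\nu)$ on $M^\circ$, we get the mass bound. The extension is closed by (C3).

(2) The class $[\widetilde\Theta]-c_1(L)$ vanishes on $M^\circ$. It is therefore a real combination of divisors contained in $Y\setminus M^\circ$. Apply the $\partial\bar\partial$-lemma on $Y$.

(3) By (2), $\Theta=dd^cu$ on $M^\circ$ with $u$ psh. The function $u$ extends to the compact normal variety $X_0$, so it is constant. Thus $\Theta$ is supported in codimension two, and it vanishes.
\end{proof}

\begin{proposition}\label{mass}
An almost positive sequence $\Theta_i$ on $Y_i$ whose classes are bounded in $H$ has locally bounded mass over $M$.
\end{proposition}

\begin{proof}
Let $m_i$ be the mass of $\Theta_i$ in a fixed small compact neighborhood of $\mathsf K$ in $X$. By Lemma \ref{hartogs} it suffices to bound $m_i$. Suppose that $m_i\to\infty$ along a subsequence. By the same lemma, a further subsequence of $\Theta_i/m_i$ converges to a nonzero closed positive current on $M$. The family is smoothly trivial over each relatively compact open subset of $M$, and $[\Theta_i]/m_i\to0$. So the limit is exact, contrary to Lemma \ref{extend}(3).
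\end{proof}

\subsection{Limits of subsheaves}
Vector bundles $E_i$ of fixed rank on $Y_i$ are \emph{bounded} if they are given frames, on the charts of a fixed locally finite cover of $M$, whose transition matrices are locally uniformly bounded. On each chart this is required only for large $i$. A subsequence then converges to a vector bundle $E$ on $M$.

\begin{lemma}\label{sheaves}
Let the $E_i$ be bounded. Let $\cG_i\subset E_i$ be saturated subsheaves of fixed rank $k$, with $c_1(\cG_i)$ bounded in $H$. After passing to a subsequence, suitably normalized local Pl\"ucker vectors of $\cG_i$ converge to nonzero holomorphic vectors on the charts of $M$. Their zeros form a proper analytic subset of $M$, outside which $\cG_i$ converges to a subbundle of $E$.
\end{lemma}

\begin{proof}
A partition of unity gives metrics on $E_i$ which are locally uniformly comparable to the Euclidean metrics of the frames and have locally bounded curvature. Let $\sigma_i$ be the image in $\bigwedge^kE_i$ of a local generator of $\det\cG_i$. The currents $dd^c\log|\sigma_i|^2$ are globally defined and almost positive, with classes $-c_1(\cG_i)$. They have locally bounded mass by Proposition \ref{mass}.

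The same is then true for the Euclidean norm in a frame. By (C4), we can multiply $\sigma_i$ by a unit on each slightly shrunk chart so that $\log|\sigma_i|$ is bounded in $L^1_{\rm loc}$. A subsequence of $\sigma_i$ converges to a nonzero limit. The units relating two charts are locally bounded, and so are their inverses. Hence the zero sets of the limits agree on overlaps.
\end{proof}

From now until the end of Section \ref{s5} we use the sequence of Proposition \ref{data}. Choose closed positive currents $T_i^0\in\alpha_i$ and $T_i^1\in\ell+b\alpha_i$. By Proposition \ref{mass} and (C4), they have local psh potentials $\varphi_i^0,\varphi_i^1$ which are bounded in $L^1_{\rm loc}$. The bundle $L_i$ has a singular metric with curvature $T^1_i-bT_i^0$. We choose local frames in which its weight is
\begin{equation}\label{weight}
\varphi_i^1-b\varphi_i^0 .
\end{equation}
The logarithms of the moduli of the transition functions are pluriharmonic and bounded in $L^1_{\rm loc}$. So the $L_i$ are bounded in these frames.

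\subsection{Averaged positivity}
A current is \emph{admissible} if it is closed, positive, lies in $\alpha_i$, and is smooth outside a proper analytic subset of $Y_i$. At a point where such a current $T$ is smooth, put $\det T=T^n/\omega^n$. Let $\lambda_k(T)$ be the product of its $k$ smallest eigenvalues with respect to $\omega$, with $\lambda_0=1$. A compactly supported continuous function on $M^\circ$ is extended continuously to $X$, with compact support in the domain of $\omega$.

\begin{proposition}\label{positive}
There is $\delta>0$ such that the following hold.
\begin{enumerate}
\item For every nonzero $\rho\ge0$ in $C^0_c(M^\circ)$, there are admissible $T_i$ with $\det T_i\ge c\rho/\int_{M^\circ}\rho$ almost everywhere for large $i$.
\item Let $0\le k\le n$, and let functions $\tau_i\ge0$ on $Y_i$ converge uniformly to $\tau\in C^0_c(M^\circ)$. Then there are admissible $T_i$ with
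\[\liminf_i\int_{Y_i}\tau_i\,\lambda_k(T_i)\ge\delta\int_{M^\circ}\tau .\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply \eqref{fujita} to $\alpha_i$, with $\kappa^n>2c$. For large $i$, the pullback of $c\rho\,\omega^n/\int\rho$ is dominated by a smooth volume form of mass $\kappa^n$. By Yau's theorem, this is the volume form of a K\"ahler form in $\kappa$. Add $[E]$ and push forward.

(2) We may assume $\tau\ne0$. Put $\rho=\max(\tau-\eta,0)$, with $\eta>0$ so small that $\int\rho\ge\frac12\int\tau$. Then $\tau_i\ge\rho$ for large $i$. Take $T_i$ as in (1). Let $\sigma$ be the elementary symmetric function of degree $n-k$ in the eigenvalues. Then $\lambda_k\ge\det/\sigma$, so
\begin{equation}\label{e1}
\int\tau_i\lambda_k(T_i)\ge\frac c{\int\rho}\int\frac{\rho^2}{\sigma(T_i)} .
\end{equation}
Pass to a subsequence which realizes the lower limit and along which $T_i$ converges to a current $T$ on $M$. We claim that
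\begin{equation}\label{e2}
\liminf_i\int\frac{\rho^2}{\sigma(T_i)}\ge\int\frac{\rho^2}{\sigma(T_\ac)} .
\end{equation}

Cover almost all of $\{\rho>0\}$ by disjoint small balls $B$. Up to factors arbitrarily close to one, we may assume that $\rho$ and the coefficients of $\omega$ are constant on $B$. The function $1/\sigma$ is convex and decreasing on semipositive Hermitian matrices, because $\sigma^{1/(n-k)}$ is concave when $k<n$. Let $\chi_\eps$ be a mollifier, and let $B_\eps$ be $B$ shrunk by $\eps$. The singular part of $T_i$ is positive, so Jensen's inequality gives
\[\int_B\frac1{\sigma(T_i)}\ge\int_{B_\eps}\frac1{\sigma(T_i*\chi_\eps)} .\]
Let $i\to\infty$ and then $\eps\to0$. Since $T*\chi_\eps\to T_\ac$ almost everywhere, Fatou's lemma proves \eqref{e2}.

Proposition \ref{mass} applies to every sequence of positive currents in the $\alpha_i$. So their masses near $\mathsf K$ have a common bound for large $i$. By Lemma \ref{extend}(1), $[\widetilde T]$ lies in a bounded set independent of $\tau$. Hence
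\[\int\sigma(T_\ac)\le\int_Y(\widetilde T_\ac+\omega)^n\le\vol([\widetilde T]+[\omega])\le C_0,\]
with $C_0$ independent of $\tau$. By Cauchy--Schwarz, the right side of \eqref{e2} is at least $(\int\rho)^2/C_0$. Together with \eqref{e1}, this proves (2) with $\delta=c/(2C_0)$.
\end{proof}

\section{Limits of linear systems along the rational quotient}\label{s5}

We pass to subsequences freely in this section. By Lemma \ref{sheaves}, the foliations $\cF_{Y_i}$ converge to a foliation $\cF$ outside a proper analytic set $A_0\subset M$. We enlarge $A_0$ so that it contains $M\setminus M^\circ$. Near each point of $M\setminus A_0$ there are coordinates $(z,w)\in\C^{n-r}\times\C^r$ on $Y_i$, converging to coordinates on $M$, in which the plaques of $\cF_{Y_i}$ are the sets $\{z=\text{const}\}$. We call such a chart a \emph{flow box}.

An MRC fiber is called \emph{good} if it avoids a suitable null set of fibers. We require that Proposition \ref{data}(2) holds for it, that it contains every rational curve which meets it, that the sheaves $\cG^k(L_i^m)$ have their defining description at its general points, and that the currents in use restrict to it. Almost every plaque lies in a good fiber, and we call such plaques good.

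\begin{lemma}\label{fiber}
Let $T_i$ be admissible, let $F\subset Y_i$ be good, and let $\Omega$ be a closed positive current on $F$ in the class $a\ell|_F$, with $a>0$. Then, for $0\le j\le r$,
\[\int\lambda_{r-j}(T_i)\,\Omega_\ac^j\wedge\omega^{r-j}\le2^rv\,a^j,\]
where we integrate over the part of $F$ on which $\omega$ is defined.
\end{lemma}

\begin{proof}
The integrand is at most $\Omega^j_\ac\wedge T_i^{r-j}\le a^j(\Omega/a+T_i|_F)_\ac^r$. The current $\Omega/a+T_i|_F$ lies in $2\ell|_F$, which has volume $2^rv$.
\end{proof}

\subsection{Convergence of the linear systems}
Fix $m$ with $N:=N_m\ge2$. In a flow box, use the frame of $L_i^m$ given by \eqref{weight}, and put
\[j_\eps s=\bigl(\eps^{|\beta|}\partial_w^\beta s\bigr)_{|\beta|\le N},\qquad0<\eps\le1 .\]
For a general point $x$ of a good fiber $F$, let $V_i(x,\eps)$ be the space of all vectors $j_\eps s(x)$ with $s\in H^0(F,L_i^m)$. Any $N$ linearly independent holomorphic functions have independent $(N-1)$-jets at a general point. So $V_i(x,\eps)$ has dimension $N$ and projects injectively to the coordinates of order less than $N$. We call a subspace with this injectivity property \emph{regular}.

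For any sequence $\eps_i\in(0,1]$, a subsequence of $V_i(\cdot,\eps_i)$ converges, outside a proper analytic subset of $M$, to a holomorphic family of $N$-dimensional spaces. To see this, use $\eps_i^{|\gamma|}\partial^\gamma s$, $|\gamma|\le N$, as fiber coordinates on $J^N(L_i^m)$. The transition matrices of jets are block triangular, and the rescaling multiplies their entries by nonnegative powers of $\eps_i$. So these bundles are bounded, and Lemma \ref{sheaves} applies to $\cG^N(L_i^m)$. In a flow box, this sheaf is the preimage of $V_i(\cdot,\eps_i)$ under a coordinate projection.

\begin{proposition}\label{regular}
Along a subsequence, $V_i(\cdot,1)$ converges outside a proper analytic set $A_m\subset M$, containing $A_0$, to a family $V$ of regular subspaces.
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of a scale.} For a subspace $V$, let $\theta(V)\in[0,1]$ be the norm of its projection to the coordinates of order $N$. Then $V$ is regular if and only if $\theta(V)<1$. Fix a flow box. The mean of $\theta(V_i(\cdot,\eps))$ over the box is continuous in $\eps$, and it tends to $0$ with $\eps$. If it is at most $1/2$ for $\eps=1$, put $\eps_i=1$. Otherwise choose $\eps_i$ so that it equals $1/2$.

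Suppose that the $\eps_i$ are bounded away from $0$. Then a limit of $V_i(\cdot,\eps_i)$ is regular somewhere, and hence so is a limit of $V_i(\cdot,1)$. Failure of regularity is expressed by the vanishing of certain coordinates of the limit Pl\"ucker vector. It therefore occurs only inside a proper analytic subset of $M$, and we are done. It remains to exclude $\eps_i\to0$.

\emph{Step 2: The limit system is not nilpotent.} Assume $\eps_i\to0$, and let $V$ be a limit of $V_i(\cdot,\eps_i)$. The mean of $\theta(V)$ is $1/2$. So $\theta(V)>0$ and $\theta(V)<1$ are nonempty Zariski open conditions. Both hold on a small polydisc $P$ on which the convergence is uniform; we take its center as the origin.

Shrinking $P$, choose $N$ coordinates of order less than $N$ which give an isomorphism $V\to\C^N$. Let $u$ denote these coordinates of $j_{\eps_i}s$. There are holomorphic rows $G_{\beta,i}$ and matrices $\Gamma_{a,i}$ on $P$, converging uniformly to limits $G_\beta$ and $\Gamma_a$, such that
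\begin{equation}\label{system}
\eps_i^{|\beta|}\partial_w^\beta s=G_{\beta,i}\,u\quad(|\beta|\le N),\qquad \eps_i\,\partial_{w_a}u=\Gamma_{a,i}\,u\quad(1\le a\le r).
\end{equation}
On a good plaque, the sections over $F$ give $N$ independent solutions, hence all solutions. By continuity the compatibility equations hold on all of $P$:
\[[\Gamma_{a,i},\Gamma_{a',i}]=\eps_i(\partial_a\Gamma_{a',i}-\partial_{a'}\Gamma_{a,i}),\qquad
G_{\beta+e_a,i}=G_{\beta,i}\Gamma_{a,i}+\eps_i\partial_aG_{\beta,i}\quad(|\beta|<N).\]
In the limit, the $\Gamma_a$ commute and $G_\beta=G_0\Gamma^\beta$. A product of $N$ commuting nilpotent $N\times N$ matrices is zero, whereas $\theta(V)>0$. So some $\Gamma_a(0)$ is not nilpotent. After renumbering and rotating the $w_a$, the matrix $\Gamma_1(0)$ has an eigenvalue with positive real part.

\emph{Step 3: A section of exponential growth.} Choose $\gamma>0$ smaller than this real part and different from the real parts of all eigenvalues. Put $\Gamma_1(0)$ in Jordan form with small off-diagonal entries. Split $u=(u^+,u^-)$ according to whether the real part of the eigenvalue is greater or smaller than $\gamma$, and set $Q(u)=|u^+|^2-|u^-|^2$. After shrinking $P$, every solution satisfies, for large $i$,
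\[\eps_i\frac{\partial Q(u)}{\partial\operatorname{Re}w_1}\ge2\gamma\,Q(u).\]
Fix $u_0$ with $Q(u_0)>0$. Let $u_i$ be the solution with $u_i(z,0)=u_0$, and let $s_i=G_{0,i}u_i$. These are holomorphic on $P$.

The psh functions $\eps_i\log|u_i|^2$ are uniformly Lipschitz in $w$, by \eqref{system}. They tend to $0$ at $w=0$, and they are at least $2\gamma x-o(1)$ at $w=xe_1$ for small $x>0$, uniformly in $z$. So a subsequence converges in $L^1_{\rm loc}$ to a bounded psh function $\phi$ which is not a function of $z$ alone.

We have $|s_i|\le C|u_i|$. Conversely, by Cauchy's estimates, $|u_i(x)|$ is at most a constant times the supremum of $|s_i|$ on the polydisc of radius $\eps_i$ about $x$. By Hartogs' lemma, $\eps_i\log|s_i|^2$ therefore converges to $\phi$ as well. Then (C4) shows that
\[h_i:=\eps_i\Bigl(\frac1m\log|s_i|^2+b\varphi_i^0-\varphi_i^1\Bigr)\longrightarrow\frac\phi m\quad\text{in }W^{1,1}_{\rm loc}(P).\]
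By Egorov's theorem, there is a compact set $W\subset P$ of positive measure on which $|h_i|\le C$ and $|\partial_wh_i|\ge1/C$ along a subsequence.

\emph{Step 4: The contradiction.} Consider a good plaque, contained in a fiber $F$. The restriction of $s_i$ to the plaque extends to a section over $F$. By \eqref{weight}, $h_i$ extends to a function on $F$. Put
\[\Omega=T_i^1|_F+\eps_i^{-1}dd^c\log(1+e^{h_i})\in(1+b)\,\ell|_F.\]
Its local potential is $\eps_i^{-1}\log(e^{\eps_i\varphi}+e^{\eps_i\varphi'})$, where $\varphi=\varphi_i^1$ and $\varphi'=b\varphi_i^0+\frac1m\log|s_i|^2$ are psh. Hence $\Omega$ is positive, and
\[\Omega_\ac\ge\frac{e^{h_i}}{\eps_i(1+e^{h_i})^2}\,dh_i\wedge d^ch_i .\]
For smooth $\varphi,\varphi'$ this is a direct computation. The general case follows by regularization, (C4) and Fatou's lemma.

Apply Lemma \ref{fiber} with $j=1$ and integrate over $z$. For every admissible $T_i$ we obtain
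\[\int_W\lambda_{r-1}(T_i)\le C\eps_i .\]
By Proposition \ref{positive}(1), we can choose $T_i$ with $\det T_i$ uniformly bounded below on $W$. By Proposition \ref{mass}, their traces are bounded in $L^1(W)$. So on a subset of $W$ of at least half its measure, all eigenvalues of $T_i$ lie between two fixed positive constants. This contradicts $\eps_i\to0$.
\end{proof}

By a diagonal argument, Proposition \ref{regular} holds for all large $m$ along one subsequence. Outside $A_m$, the systems \eqref{system} with $\eps_i=1$ converge. Thus $V$ consists of the jets of an $N$-dimensional space of holomorphic functions on each plaque of $\cF$. We add the common zeros of these functions to $A_m$. This, and the failure of the condition in the next proposition, are again expressed by the vanishing of Pl\"ucker coordinates.

\subsection{Generic finiteness of the limit}

\begin{proposition}\label{immersion}
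For some $m$, after enlarging the proper analytic set $A_m$, the family $V$ surjects onto the $1$-jets along $\cF$ at every point of $M\setminus A_m$.
\end{proposition}

\begin{proof}
Fix a relatively compact flow box with plaques $\{|w|<2\}$, independent of $m$. Suppose that for a given $m$ surjectivity holds nowhere. For $r=1$ this contradicts $N\ge2$, so let $r\ge2$. Choose $(z_0,w_0)\notin A_m$ with $|w_0|<1/2$, such that the map to $1$-jets has locally constant rank along the plaque near this point. Let $\mathbf s_i=(s_{i,1},\dots,s_{i,N})$ be bases of solutions with convergent initial data on $\{w=w_0\}$. On good plaques they extend to the whole plaque.

We claim that they are uniformly bounded for $z$ near $z_0$ and $|w-w_0|\le1$. In the plaque $\{z=z_0\}$, cover this ball by the interiors of finitely many sets (closed disc)$\times$(closed polydisc), in suitable linear coordinates, such that each (boundary circle)$\times$(closed polydisc) avoids $A_m$. Join the latter sets to $w_0$ by paths avoiding $A_m$. For $z$ near $z_0$, Gr\"onwall's lemma bounds $\mathbf s_i$ on the resulting compact set, and the maximum principle proves the claim. By Cauchy's estimates for the Taylor coefficients in $w$, the $\mathbf s_i$ extend holomorphically to the set where $z$ is near $z_0$ and $|w-w_0|<1$. They converge there to a limit $\mathbf s$.

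Near $w_0$ in the plaque $\{z=z_0\}$, the ratios of the components of $\mathbf s$ depend on at most $r-1$ variables. Let $e$ be the largest integer with $e^{r-1}<N$. Counting Taylor coefficients, we find a nonzero combination $s=\mathbf a\cdot\mathbf s$ which vanishes to order at least $e$ at $w_0$. By Lelong's inequality, the components of its divisor through $w_0$ have mass greater than $c_1e$ in the ball, where $c_1>0$ is independent of $m$. None of these components lies in $A_m$.

Hence there are a cutoff function $0\le\chi(w)\le1$, supported in the ball and away from $A_m$, and a number $\eta>0$ such that
\[\int\chi\,dd^c_w\log\bigl(|\mathbf a\cdot\mathbf s|^2+\eta|\mathbf s|^2\bigr)\wedge\omega^{r-1}>c_1e\]
on all plaques near $z_0$. Choose $\chi'(z)\ge0$ supported among these plaques, with $\int\chi'\,dV_z=1$. On each good plaque, the form $\Omega_i=dd_w^c\log(|\mathbf a\cdot\mathbf s_i|^2+\eta|\mathbf s_i|^2)$ extends to a positive current in $m\ell|_F$. Define $\tau_i$ by
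\[\tau_i\,\omega^n=\chi'\chi\,\Omega_i\wedge\omega^{r-1}\wedge dV_z .\]
These functions converge uniformly. Proposition \ref{positive}(2) and Lemma \ref{fiber} give $\delta c_1e\le2^rvm$. But $N_m$ grows like $m^r$, so $e$ grows like $m^{r/(r-1)}$. This is impossible for large $m$.
\end{proof}

\subsection{Finite volume of the limit leaves}
Fix $m$ as in Proposition \ref{immersion}, and put $M'=M\setminus A_m$. Let $\cP\to M'$ be the bundle of bases of $V$. The jets of bases of solutions define a foliation on $\cP$, whose leaves are coverings of leaves of $\cF|_{M'}$. Evaluating a basis defines a map $\psi:\cP\to\PP^{N-1}$. By Proposition \ref{immersion}, $\psi$ is an immersion on each leaf.

Over compact subsets of $M'$ we have the analogous objects $\cP_i,\psi_i$ for $Y_i$, and they converge to $\cP,\psi$. A leaf in $\cP_i$ over a good fiber $F$ consists of jets of a single basis of $H^0(F,L_i^m)$. In particular, \emph{it projects injectively to $F$}.

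\begin{proposition}\label{leaves}
Every leaf $\Lambda\subset\cP$ is closed and maps finitely to $M'$. The closure $\overline\Lambda$ of its image in $Y\times\PP^{N-1}$ is analytic of dimension $r$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{finite}
\int_\Lambda\psi^*\FS^j\wedge\omega^{r-j}\le2^rv\,m^j/\delta,\qquad0\le j\le r .
\end{equation}
Take finitely many disjoint small closed balls $B_a\subset\Lambda$, with cutoff functions $0\le\chi_a\le1$ supported in their interiors. Join them by paths to a base point of $\Lambda$. Let $D'$ be a small transversal to $\cF$ through the image of the base point, with coordinate $z$. Lift $D'$ to $\cP$ by a section through the base point, and to $\cP_i$ by sections converging to it.

Holonomy along the paths gives embeddings $D'\times B_a\to\cP$, which are limits of embeddings into $\cP_i$. Their projections to $M'$ and to $Y_i$ are coordinate charts. If $D'$ is small and $i$ is large, their images in $\cP_i$ are pairwise disjoint. For almost every $z$, the images of the sets $\{z\}\times B_a$ lie in one leaf over a good fiber $F$. They therefore project to \emph{disjoint} subsets of $F$. On these subsets, $\psi_i^*\FS$ is the restriction of a single positive current in $m\ell|_F$.

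Choose $\chi'\ge0$ compactly supported in $D'$, with $\int\chi'\,dV_z=1$. Let $\tau_i\,\omega^n$ be the sum over $a$ of the forms
\[\chi'\chi_a\,\psi_i^*\FS^j\wedge\omega^{r-j}\wedge dV_z\]
on these charts. The $\tau_i$ converge uniformly to some $\tau$. By Lemma \ref{fiber}, $\int\tau_i\lambda_{r-j}(T_i)\le2^rvm^j$ for all admissible $T_i$. So $\int\tau\le2^rvm^j/\delta$ by Proposition \ref{positive}(2). Let $\chi'$ concentrate at the center of $D'$, let $\chi_a$ increase to $1$, and exhaust almost all of $\Lambda$ by disjoint balls. This proves \eqref{finite}.

Each sheet of $\Lambda$ over a relatively compact flow box has $\omega$-volume bounded below. So there are only finitely many sheets, which proves the first assertion. The image of $\Lambda$ in $M'\times\PP^{N-1}$ is then analytic, and it has finite volume by \eqref{finite}. By (C1) it extends first over $M^\circ$ and then over $Y$.
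\end{proof}

\section{Uniruledness and pseudo-effectivity under deformations}\label{s6}

\begin{theorem}\label{special}
Let $f:X\to S$ be a family over a smooth connected curve, whose fibers are in $\cC$ and have rational singularities. If uncountably many fibers are uniruled, then all fibers are uniruled.
\end{theorem}

\begin{proof}
Outside a discrete subset of $S$, a resolution of $X$ is a smooth family of resolutions of the fibers. By Lemma \ref{mrc}, the very general fiber is uniruled. Fix any point $0\in S$. Propositions \ref{pure} and \ref{data} apply near $0$, and we use the notation of Section \ref{s5}. It suffices to find a rational curve in $Y$ through each $x\in M'$.

Let $\hat x\in\cP$ lie over $x$, and let $\Lambda$ be its leaf. Choose points $x_i\to x$ on good fibers $F_i\subset Y_i$, and rational curves $C_i\ni x_i$ of $L_i$-degree $d$. Then $C_i\subset F_i$. Choose bases of $H^0(F_i,L_i^m)$ whose jets at $x_i$ converge to $\hat x$. Their jets lift $C_i$, over compact subsets of $M'$, to curves $\widehat C_i\subset\cP_i$ tangent to the leaves.

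The images of the $C_i$ in $\PP^{N-1}$ have degree at most $md$, counted with multiplicity. So a subsequence converges to a cycle supported on an algebraic curve $C_\infty$. On each compact subset of $\cP$, the form $\psi_i^*\FS$ is uniformly positive along the leaves. Hence the $\widehat C_i$ have locally bounded area. By (C1), a subsequence converges to a one-dimensional cycle $\widehat C$ in $\cP$ passing through $\hat x$. It is tangent to the leaves, so an irreducible component $C'$ through $\hat x$ lies in $\Lambda$. Moreover $\psi(C')\subset C_\infty$.

By Proposition \ref{leaves}, the set $\overline\Lambda\cap(Y\times C_\infty)$ is compact and analytic. It has dimension at most one over $M'$, since $\psi$ is an immersion on $\Lambda$. So $C'$ maps finitely onto the part over $M'$ of a compact irreducible curve $\overline C$. This part is the complement of a closed countable set. The image of $\overline C$ in $Y$ is a curve through $x$. It remains to show that $\overline C$ is rational.

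Suppose that $\overline C$ has positive geometric genus. Choose two loops on it with nonzero intersection number. We may assume that they avoid its singular points, the countable set above, and the images of the singular points of the support of $\widehat C$ lying on $C'$. Pulling back their Poincar\'e duals, we get closed $1$-forms $\xi_1,\xi_2$ with compact support in the smooth part of $C'$, away from the other components of $\widehat C$, such that $\int_{C'}\xi_1\wedge\xi_2\ne0$.

Take a thin tube $U\subset\cP$ over a relatively compact smooth piece of $C'$ containing the supports, whose lateral boundary does not meet $\widehat C$. Extend $\xi_1,\xi_2$ to $U$ by a smooth retraction. Identify $U$ with open subsets of $\cP_i$ by diffeomorphisms converging to the identity. For large $i$, the curve $\widehat C_i$ misses the lateral boundary. So $\xi_1,\xi_2$ have compact support on $\widehat C_i\cap U$, and they extend by zero to closed forms on the normalization $\PP^1$ of $C_i$. These forms are exact. Therefore
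\[\int_{\widehat C_i\cap U}\xi_1\wedge\xi_2=0 .\]
But these integrals converge to a positive multiple of $\int_{C'}\xi_1\wedge\xi_2$, a contradiction.
\end{proof}

The specialization of pseudo-effectivity needs only the mass bounds.

\begin{proposition}\label{closed}
Let $f:X\to\Delta$ be a family whose fibers are in $\cC$ and have canonical singularities. If $K_{X_{t_i}}$ is pseudo-effective for a sequence $t_i\to0$ in $\Delta^*$, then $K_{X_0}$ is pseudo-effective.
\end{proposition}

\begin{proof}
Canonical singularities are rational, so Proposition \ref{pure} applies. Each $K_{Y_i}$ is pseudo-effective, and its class in $H$ is independent of $i$. By Proposition \ref{mass}, positive currents in these classes have a subsequence converging to a closed positive current on $M$, with de Rham class $c_1(K_M)$. By Lemma \ref{extend}(2), applied to $K_Y$, the bundle $K_{M^\circ}$ has a metric with psh weights. These weights extend to the $\mathbb Q$-line bundle $K_{X_0}$, because $X_0$ is normal and $X_0\setminus M^\circ$ has codimension at least two.
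\end{proof}

\begin{theorem}\label{main}
Let $f:X\to S$ be a family over a connected complex space, whose fibers are in $\cC$ and have canonical singularities. Then both the uniruledness of $X_s$ and the pseudo-effectivity of $K_{X_s}$ are independent of $s\in S$, and exactly one of the two properties holds.
\end{theorem}

\begin{proof}
By Lemma \ref{dich}, each fiber has exactly one of the two properties. Any two points of $S$ are joined by a finite chain of holomorphic discs, so by base change we may assume that $S$ is a disc. If uncountably many fibers are uniruled, then all are uniruled by Theorem \ref{special}. Otherwise $K_{X_s}$ is pseudo-effective for a dense set of $s$, and hence for all $s$ by Proposition \ref{closed}.
\end{proof}

Our argument uses the linear systems which exist on rationally connected fibers. It does not produce pluricanonical forms in the non-uniruled case, and it does not prove the following natural companion statement.

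\begin{conjecture}\label{conj}
Under the hypotheses of Theorem \ref{main}, the plurigenera of $X_s$, and hence the volume of $K_{X_s}$, are independent of $s$.
\end{conjecture}

\end{document}
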